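\documentclass[orivec,12pt]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\stack}{\mbox{\sf StackMST}}
\newcommand{\np}{\mbox{\sf NP}}
\newcommand{\apx}{\mbox{\sf APX}}
\newcommand{\p}{\mbox{\sf P}}
\newcommand{\ptas}{\mbox{\sf PTAS}}

\title{Approximability of the Stackelberg Minimum Spanning Tree Game on Complete and General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Consider a graph with a spanning tree of \emph{red} edges of fixed cost, and with further \emph{blue} edges. The \emph{Stackelberg Minimum Spanning Tree} (\stack) problem asks for prices of the blue edges that maximize the total price of those belonging to a minimum spanning tree. Bil\`o, Gual\`a, Leucci and Proietti gave a $(7/4+\epsilon)$-approximation for complete graphs, and asked whether this case is \np-hard and whether the general problem can be approximated within a constant. We improve their ratio and answer both questions. On complete graphs, (i) the problem can be approximated within $5/4$, and (ii) it has no \ptas\ unless $\p=\np$, even if the red edges form a path. On general graphs it is \np-hard to approximate within any constant. Moreover, for some $\zeta>0$, it cannot be approximated within $(\log n)^{\zeta}$ unless \np\ has quasi-polynomial-time algorithms. Thus the known logarithmic ratio is optimal up to the exponent.
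\end{abstract}

\section{Introduction}

In a Stackelberg network pricing game, a \emph{leader} owns some links of a network and sets their prices. A \emph{follower} then buys a cheapest subnetwork of a prescribed kind, and may use the competitors' links as well. The leader earns only from the links that are bought, so she has to anticipate his choice. Such games arose in the study of road tolls \cite{LMS98}. This paper concerns the game in which the follower buys a minimum spanning tree (MST).

An instance of \stack\ consists of a red tree $T$ on a set $V$ of $n$ vertices, a cost $c(e)\ge 0$ for each red edge, and a set $B$ of blue edges. The leader prices the blue edges. The follower selects an MST of the resulting graph, breaking ties in her favor, and her \emph{revenue} is the total price of the selected blue edges. We denote the maximum revenue by $r^*$. Following \cite{BGLP}, \stack$(\gamma,\Delta)$ is the generalization in which blue edges have activation costs $\gamma$ and the leader has a budget $\Delta$, and \stack$(0,0)$ is the \emph{complete} case, in which every pair of vertices not adjacent in $T$ is a blue edge.

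\paragraph{\it Previous work.}
Cardinal \emph{et al.} \cite{Car11} introduced \stack\ and proved it \apx-hard with two red costs. They showed that the best single price is a $\min\{k,1+\ln\beta,1+\ln\rho\}$-approximation, where $k$ counts the distinct red costs, $\beta$ counts the blue edges, and $\rho$ is the largest ratio of two red costs. They named the existence of a constant-factor approximation as a central open question. The problem is \np-hard on planar graphs and polynomial for bounded treewidth \cite{Car13}. Single prices give logarithmic ratios in a much wider class of games \cite{BHK12}. For the shortest path game, a ratio of $2-\epsilon$ is \np-hard to achieve \cite{BCKLN}, and games with an \np-hard follower problem are studied in \cite{GHRW}.

Bil\`o \emph{et al.} \cite{BGLP} solved \stack$(0,0)$ exactly for two red costs, and approximated it within $3/2+\epsilon$ when $T$ is a path and within $7/4+\epsilon$ in general. For \stack$(\gamma,\Delta)$ they obtained the ratio $2h+\epsilon$, where $h$ is the radius of $T$. We know of no later improvement of these bounds, of no hardness result for \stack$(0,0)$, and of no super-constant lower bound for \stack.

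\paragraph{\it Our results.} We prove the following, where $\zeta>0$ is an absolute constant:
\begin{enumerate}
\item \stack$(0,0)$ can be approximated within $5/4$;
\item \stack$(0,0)$ is \np-hard to approximate within some constant larger than $1$, even when $T$ is a path;
\item \stack\ is \np-hard to approximate within $k^\zeta$, and within $h^\zeta$, for all large constants $k$ and $h$; in particular, it has no constant-factor approximation unless $\p=\np$;
\item \stack\ has no polynomial-time $(\log n)^\zeta$-approximation unless $\np\subseteq{\sf DTIME}(n^{O(\log n)})$.
\end{enumerate}
Result (1) improves both approximation theorems of \cite{BGLP} for complete graphs, and (2) shows that its ratio cannot be brought arbitrarily close to $1$. Together they answer open problems (i) and (ii) of \cite{BGLP}. Results (3) and (4) answer problems (iii) and (v) there, the latter being the question of \cite{Car11}. We do not determine the best constant in (1), nor the best exponent $\zeta$.

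\paragraph{\it Notation.}
For $t\ge0$, the \emph{$t$-clusters} are the vertex sets of the components formed by the red edges of cost at most $t$. We think of $t$ as time, and write $P_t$ for the partition into $t$-clusters. Then $c(T)=\int_0^\infty(|P_t|-1)\,dt$. Both reductions start from the following result, where $\alpha$ denotes the independence number.

\begin{theorem}[\cite{BK99,CC06}]\label{thm:gap}
There is a constant $0<\xi<1$ such that, given a 3-regular graph $\Gamma$ with $N$ vertices and an integer $0\le\kappa\le N$, it is \np-hard to distinguish $\alpha(\Gamma)\ge\kappa+\xi N$ from $\alpha(\Gamma)\le\kappa$.
\end{theorem}

Sections~\ref{sec:alg} and~\ref{sec:apx} prove (1) and (2), Section~\ref{sec:gen} proves (3) and (4), and Section~\ref{sec:open} lists what remains open.

\section{\stack$(0,0)$ can be approximated within $5/4$}\label{sec:alg}

The idea is to compare the algorithm with a better upper bound than $c(T)$. Revenue is lost only because of clusters that are stars, and each of them forces a loss that can be estimated locally. These stars generalize the \emph{bad blocks} of the two-cost algorithm in \cite{BGLP}, which also repairs them singly or in pairs.

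We first describe solutions in terms of partitions. A set $Z$ of at least two vertices is a \emph{star} if the red edges inside $Z$ form a star spanning $Z$. A \emph{plan} consists of a set $U$ of red edges and a right-continuous family $(Q_t)_{t\ge0}$ of partitions of $V$ into \emph{classes}, such that:
\begin{itemize}
\item[(P1)] $P_t$ refines $Q_t$, and $Q_t$ refines $Q_{t'}$ whenever $t\le t'$;
\item[(P2)] every class of $Q_t$ that is a star contains an edge of $U$ of cost at most $t$.
\end{itemize}
The \emph{loss} of the plan is $c(U)+\int_0^\infty(|P_t|-|Q_t|)\,dt$.

\begin{lemma}\label{lm:plan}
In \stack$(0,0)$, the minimum loss of a plan is $c(T)-r^*$. A plan of loss $\ell$ can be turned in polynomial time into a pricing of revenue at least $c(T)-\ell$.
\end{lemma}
\begin{proof}
Given a pricing, let $M$ be the follower's tree, let $U$ be its set of red edges, and let $Q_t$ be the partition into the components formed by its edges of weight at most $t$. Property (P1) holds because $M$ is an MST. Property (P2) holds because the center of a star has no blue edge inside the star. The weight of $M$ is $\int_0^\infty(|Q_t|-1)\,dt$, so the revenue is $c(T)$ minus the loss.

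Conversely, take a plan and a class $Z$ of $Q_t$. If the blue edges inside $Z$ do not connect it, then $Z$ splits into two parts with only red pairs between them. Since $T$ is acyclic, $Z$ is then a star, whose leaves form a blue clique. By (P2), $Z$ is therefore always connected by blue edges and edges of $U$ of cost at most $t$. Start from single vertices. Whenever some classes merge into a class $Z$ at a time $t$, connect them by a tree of such edges, and price its blue edges at $t$. A red edge used in this step has cost exactly $t$, by (P1). Price the unused blue edges above all red costs. We obtain a spanning tree whose edges of weight at most $t$ have components $Q_t$. By (P1) it is an MST, and its revenue is at least $\int_0^\infty(|Q_t|-1)\,dt-c(U)=c(T)-\ell$. \qed
\end{proof}

If $T$ is a star, every plan has $U\neq\emptyset$, so it is optimal to take $Q_t=P_t$ and let $U$ consist of a cheapest edge. Assume from now on that $T$ is not a star.

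Insert the red edges in nondecreasing order of cost, breaking ties arbitrarily. An edge is a \emph{cherry} if both its ends are isolated just before its insertion. For a cherry $i$, let $a_i$ be its cost, let $S_i$ be the last component containing it that is a star, let $f_i$ be the edge that joins $S_i$ to another component, and let $b_i=c(f_i)$. Cherries are vertex-disjoint, so $i$ is the only cherry in $S_i$, and it is a cheapest edge of $S_i$. Hence the stars $S_i$ are vertex-disjoint. No $f_i$ is an edge of any $S_j$, because inserting $f_i$ creates a component that is not a star. Put $\lambda_i=\min\{a_i,(b_i-a_i)/2\}$.

\begin{lemma}\label{lm:lb}
Every plan has loss at least $\sum_i\lambda_i$.
\end{lemma}
\begin{proof}
If $U$ contains an edge of $S_i$, that edge contributes at least $a_i$. Otherwise, for $t\in[a_i,b_i)$ the $t$-cluster containing $i$ is a star inside $S_i$. By (P2) it lies in a class made of $m\ge2$ clusters, and this class contributes $m-1\ge m/2$ to $|P_t|-|Q_t|$. So we can charge $1/2$ per unit of time to $i$, and different cherries are charged for different clusters. \qed
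\end{proof}

The algorithm uses two moves. To \emph{give up} a cherry $i$ is to put it in $U$, which costs $a_i$. To \emph{link} it to a vertex $x$ is to require that $i$ and $x$ lie in one class from time $a_i$ on. We let $Q_t$ be the finest coarsening of $P_t$ that meets these requirements. Then $|P_t|-|Q_t|$ is at most the number of links in force whose ends lie in different $t$-clusters. So a link costs at most $t'-a_i$ if $i$ and $x$ lie in one cluster at time $t'\ge a_i$.

Call a vertex \emph{far} from a cherry if it is adjacent in $T$ to neither end of the cherry. For each edge $f$ of the form $f_i$, let $K$ be the component created by its insertion, and put $a=a_i$ and $b=c(f)$. The algorithm applies the relevant rule below and takes the cheapest option. Each rule also \emph{reserves} some red edges for the analysis.

\begin{description}
\item[Rule 1:] $f=f_i$ for only one $i$, and $K$ has a vertex $x$ far from $i$. Either give up $i$, at cost $a$, or link $i$ to $x$, at cost $b-a$. Reserve $i$ and $f$.
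\item[Rule 2:] $f=f_i$ for only one $i=uv$, and $K$ has no vertex far from $i$. As $K$ is not a star, it has two further edges $uw$ and $vx$. One of them, say $uw$, differs from $f$. It belongs to $S_i$, and its cost $d$ satisfies $a\le d\le b$. Either give up $i$, at cost $a$, or link $i$ to both $w$ and $x$, at cost $b+d-2a$. Reserve $i$, $uw$ and $f$.
\item[Rule 3:] $f=f_i=f_j$ with $i\ne j$ and $a\le a':=a_j$. Since $f$ is the only red edge between $S_i$ and $S_j$, each of the two cherries has an end far from the other. Either give up both, at cost $a+a'$; or link $i$ to the far end of $j$, at cost $b-a$; or give up $i$ and link $j$ to the far end of $i$, at cost $a+b-a'$. Reserve $i$, $j$ and $f$.
\end{description}

\begin{theorem}\label{thm:alg}
\stack$(0,0)$ can be approximated within a factor of $5/4$ in polynomial time.
\end{theorem}
\begin{proof}
We first check (P2). A class of $Q_t$ with at least two vertices contains a cherry of cost at most $t$. If this cherry was given up, we are done. Otherwise, for each end of the cherry, the class contains another vertex not adjacent to that end. For a linked cherry this is clear. For $j$ in the second option of Rule 3, the class contains $i$, because $a_i\le a_j$. Thus neither end can be the center of a star, and the class is not a star.

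For one application of a rule, let $\ell$ be the cost of the cheapest option, $\mu$ the cost of the reserved edges, and $\lambda$ the sum of $\lambda_i$ over the cherries concerned. We claim that
\begin{equation}\label{eq:local}
5\ell\le\mu+4\lambda .
\end{equation}
In Rules 1 and 2 this is immediate if $\lambda=a$. If $\lambda=(b-a)/2$, we have, respectively,
\begin{align*}
5\ell&\le 2a+3(b-a)=(a+b)+2(b-a),\\
5\ell&\le 3a+2(b+d-2a)\le(a+d+b)+2(b-a).
\end{align*}
Consider Rule 3. If $\lambda_i=a$, use $\ell\le a+\min\{a',b-a'\}$. The computation for Rule 1 gives $5\ell\le5a+(a'+b)+4\lambda_j=\mu+4\lambda$. Otherwise $b<3a\le 3a'$, so $\lambda=(2b-a-a')/2$ and
\[
5\ell\le3(b-a)+2(a+b-a')\le5b-a-a'=\mu+4\lambda .
\]
No edge is reserved twice. Summing (\ref{eq:local}) and using Lemmas~\ref{lm:plan} and~\ref{lm:lb}, five times the loss of our plan is at most $c(T)+4(c(T)-r^*)$. So the revenue is at least $\frac45r^*$. \qed
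\end{proof}

The analysis is tight on the path with costs $1,2,0,0,0,2,1$. There the algorithm loses $2$ out of $6$, whereas linking the two outer edges to each other loses only $1$.

\section{\stack$(0,0)$ has no \ptas, even when the red edges form a path}\label{sec:apx}

The idea is to build long red paths, called \emph{modules}, of many different \emph{types}. The cheap way to handle a module is to merge its clusters, at every scale, with those of an identical module. Any other treatment wastes a constant fraction of its cost. The leader must then split the modules into many groups so that each module has a twin in its group, and this encodes an independent set.

To keep different types apart at most scales we use the \emph{tree codes} of Schulman \cite{Sch96}. We need only logarithmic depth, so the standard random linear construction can be derandomized by brute force. Fix a prime $p>12^4$.

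\begin{lemma}\label{lm:code}
For every $m$, one can compute in time $2^{O(m)}$ a map $\varphi$ from the binary words of length at most $m$ to $\mathbb{Z}_p$ with the following property. If two words of length $j\le m$ first differ at position $i$, then their prefixes of length $l$ have the same image for at most $(j-i+1)/4$ values of $l\in\{i,\dots,j\}$.
\end{lemma}
\begin{proof}
Let $\varphi(z_1\cdots z_l)=\sum_{s\le l}w_{l-s+1}z_s$, with $w$ uniform in $\mathbb{Z}_p^m$. Put $g=j-i+1$, and let $\delta\in\{0,\pm1\}^g$ be the difference of the two words on positions $i,\dots,j$. The differences of the images are $\sum_{s\le r}w_{r-s+1}\delta_s$ for $r=1,\dots,g$. As $\delta_1\ne0$, they are independent and uniform. So more than $g/4$ of them vanish with probability at most $2^gp^{-g/4}$. Since $\sum_{g\ge1}3^g2^gp^{-g/4}<1$, some $w$ works for all $\delta$, and exhaustive search finds it. \qed
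\end{proof}

\subsection{The construction}

Fix integer constants $\Lambda$ and $J$ with $J(J+1)/2\ge8p\Lambda$ and $\eta:=J/\Lambda\le\xi/144$. For instance, take $\Lambda$ large and $J=\lceil4\sqrt{p\Lambda}\rceil$. For each $\sigma\in\mathbb{Z}_p$ fix a set $I_\sigma$ of $8\Lambda$ intervals $[a,b)$ with integers $0\le a<b\le J$, so that no interval belongs to two of these sets.

Let $\Gamma$ be a 3-regular graph with $N$ vertices, and let $L=\lceil\log_2|E(\Gamma)|\rceil$. Name the edges of $\Gamma$ by distinct words in $\{0,1\}^L$, called \emph{types}, and take $\varphi$ from Lemma~\ref{lm:code} with $m=2L$. Put
\[
s_d=2^{L-d}\quad(1\le d\le L),\qquad \tau=\Lambda2^L,\qquad \lambda=L\tau/24 .
\]
The \emph{window} of depth $d$ is the time interval $[\Lambda s_d,2\Lambda s_d)$. These windows partition $[\Lambda,\tau)$. Let $t_d=(\Lambda+J)s_d$. The \emph{early part} of the window precedes $t_d$ and consists of $J$ \emph{slots} of length $s_d$. The remaining \emph{late part} has length $\ell_d=(1-\eta)\Lambda s_d$.

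A module of type $x$ contains, for each $1\le d\le L$ and $y\in\{0,1\}^d$, a red path $X(y)$. We call it a \emph{node} of depth $d$ with \emph{label} $\varphi(xy)$. It is built as follows.
\begin{itemize}
\item If $d=L$, start from one edge of cost $0$. Otherwise, start from the paths $X(y0)$ and $X(y1)$ concatenated by an edge of cost $\Lambda s_d$.
\item For each $[a,b)\in I_{\varphi(xy)}$, in a fixed order of nondecreasing $b$, append an edge of cost $(\Lambda+b)s_d$ and then an edge of cost $(\Lambda+a)s_d$. The second edge is a \emph{cherry of this node}, with \emph{lifetime} $[(\Lambda+a)s_d,(\Lambda+b)s_d)$.
\end{itemize}
The module is the concatenation of $X(0)$ and $X(1)$ by an edge of cost $\tau$. In this section, ``cherry'' refers only to the edges just named so. The two ends of a cherry form a cluster exactly during its lifetime, and we then call it \emph{alive}. In the window of depth $d$, the clusters with more than one vertex are the live cherries and one further cluster for each node of depth $d$. In the late part, the clusters are the nodes of depth $d$ and some single vertices.

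An \emph{atom} is a concatenation of modules by edges of cost $\tau$. We create:
\begin{itemize}
\item for each vertex of $\Gamma$, an atom with three modules, whose types are the incident edges;
\item for each edge of $\Gamma$, an atom with one module of that type;
\item a \emph{special} atom with one module of every type.
\end{itemize}
There are $q=5N/2+1$ atoms and $6N$ modules, four of each type. The red path $T$ is the concatenation of all atoms by edges of cost $\tau+\lambda$. It is built in polynomial time. The nodes of one depth add $O(2^L)$ to the cost of a module, so $c(T)=O(N\lambda)$.

\subsection{The analysis}

Let $C$ be half the total length of the lifetimes of all cherries, and let
\[
K=C+3NL\tau+\lambda(q-1).
\]

\begin{lemma}\label{lm:yes}
There is a plan of loss $K-\lambda\alpha(\Gamma)$.
\end{lemma}
\begin{proof}
Take a maximum independent set of $\Gamma$. For each of its vertices, form a group from the atom of that vertex and the atoms of its three edges. All remaining atoms form one more group. Every type occurs an even number of times in each group, so we can pair every module with a twin of the same type in its group.

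Let $U$ be the set of edges of cost $0$. For $t<\Lambda$ let $Q_t=P_t$. For $\Lambda\le t<\tau$, merge each cluster having at least two vertices with the corresponding cluster of the twin module. For $\tau\le t<\tau+\lambda$ let the classes be the groups, and afterwards let $Q_t=\{V\}$. From time $\Lambda$ on, every class with more than one vertex contains two disjoint red edges. So this is a plan.

The live cherries contribute $C$ to the loss. The other merged clusters contribute $\frac12\cdot6N\cdot2^d\cdot\Lambda s_d=3N\tau$ in each window. The interval $[\tau,\tau+\lambda)$ contributes $\lambda(q-\alpha(\Gamma)-1)$. \qed
\end{proof}

Now fix an arbitrary plan. A node of depth $d$ is \emph{matched} if its class in $Q_{t_d}$ consists of exactly two nodes of depth $d$ with equal labels.

\begin{lemma}\label{lm:nodes}
The part of the loss given by $c(U)$ and by the times $t<\tau$ is at least $C$, plus $\frac12\ell_d$ for each matched node of depth $d$, plus $\frac23\ell_d$ for each unmatched node of depth $d$, summed over all $d$.
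\end{lemma}
\begin{proof}
Charge a live cherry at rate $1$ if it is in $U$. Otherwise, charge it at rate $1/2$ while its class consists of exactly two live cherries, and at rate $2/3$ during the rest of its lifetime. Charges of the first kind are covered by $c(U)$, since the cost of a cherry exceeds the length of its lifetime. The other charges are covered by $|P_t|-|Q_t|$ in the early parts. Indeed, by (P2) the class of such a cherry has $m\ge2$ clusters, and it contributes $m-1$, which is $1$ for $m=2$ and at least $2m/3$ for $m\ge3$. The charges add up to $C$ plus a \emph{surplus}, coming from the rates above $1/2$.

Let $Z$ be a class of $Q_{t_d}$ made of $m\ge1$ nodes of depth $d$ and $m'$ single vertices. During the late part $P_t$ is constant and $Q_t$ only coarsens, so we can attribute a loss of $(m+m'-1)\ell_d$ to $Z$. This suffices if the nodes are matched, if $m\ge3$, or if $m'\ge1$.

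In the remaining case, $Z$ is one node, or two nodes with different labels. The $8\Lambda m$ cherries of these nodes then have pairwise different lifetimes. Call a cherry \emph{wasteful} if it is charged at rate at least $2/3$ throughout some slot. Suppose that one of these cherries, $e$, is not wasteful. At some time $t$ its class consists of $e$ and another live cherry $f$, which also lies in $Z$. There is a slot in which exactly one of $e,f$ is alive. In that slot, the class of the live one does not consist of two live cherries: if the slot precedes $t$, the class is contained in $e\cup f$, and if it follows $t$, the class contains the dead one. So the live one is wasteful, and it must be $f$.

The classes containing $f$ are nested, so $f$ arises in this way from at most one $e$. Hence at least $4\Lambda m$ of the cherries are wasteful. Their surplus is at least $4\Lambda m\cdot s_d/6\ge\frac23m\ell_d$. \qed
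\end{proof}

A module is \emph{lonely} if its class in $Q_\tau$ contains no other module of its type.

\begin{lemma}\label{lm:lonely}
In a lonely module, for every $y\in\{0,1\}^L$, at most $L/2$ of the nodes $X(y_1\cdots y_d)$, $1\le d\le L$, are matched.
\end{lemma}
\begin{proof}
Let $x$ be the type of the module, and associate depth $d$ with position $L+d$ of the word $xy$. Let $d$ be the largest depth at which our node is matched. Its partner is a node with some word $y'$, in a module of some type $x'$. Either this is the same module, or $x'\neq x$ by loneliness. In both cases the words $xy_1\cdots y_d$ and $x'y'$ differ. Let $i$ be the first position at which they do.

Let $1\le d'\le d$ with $L+d'\ge i$. The nodes of depth $d'$ containing the two partners are distinct, and they lie in one class of $Q_{t_{d'}}$, since $t_{d'}\ge t_d$. If ours is matched, they must therefore have equal labels. By Lemma~\ref{lm:code}, at most a quarter of the positions $i,\dots,L+d$ correspond to matched nodes. Now repeat the argument with the last matched position before $i$, if there is one. This covers all matched positions by disjoint subintervals of $\{1,\dots,2L\}$, in each of which they have density at most $1/4$. \qed
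\end{proof}

\begin{lemma}\label{lm:no}
Every plan has loss at least $K-\lambda\alpha(\Gamma)-\xi N\lambda/2$.
\end{lemma}
\begin{proof}
We have $2^d\ell_d=(1-\eta)\tau$. So in Lemma~\ref{lm:nodes} the nodes of each module account for at least $(1-\eta)L\tau/2$. Averaging Lemma~\ref{lm:lonely} over $y$, a lonely module accounts for a further $(1-\eta)\tau\cdot\frac L2\cdot\frac16\ge\lambda$.

Let $u$ be the number of lonely modules. The classes of $Q_\tau$ are unions of atoms. Consider those that contain neither a lonely module nor the special atom. Each of them contains the atom of a vertex, because the edge atoms have distinct types. Pick one such vertex per class. Two picked vertices cannot be adjacent: each of their classes would need two modules whose type is the edge between them, and only three such modules exist outside the special atom. Hence $|Q_\tau|\le u+\alpha(\Gamma)+1$, and the loss is at least
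\[
C+3N(1-\eta)L\tau+\lambda u+\lambda\big(q-u-\alpha(\Gamma)-1\big)=K-\lambda\alpha(\Gamma)-72\eta N\lambda .
\]
The claim follows from $\eta\le\xi/144$. \qed
\end{proof}

\begin{theorem}\label{thm:apx}
There is a constant $\epsilon_0>0$ such that \stack$(0,0)$ is \np-hard to approximate within $1+\epsilon_0$, even when the red edges form a path.
\end{theorem}
\begin{proof}
Put $r_0=c(T)-K+\lambda\kappa$. By Lemmas~\ref{lm:plan}, \ref{lm:yes} and~\ref{lm:no}, the two cases of Theorem~\ref{thm:gap} give $r^*\ge r_0+\xi N\lambda$ and $r^*\le r_0+\xi N\lambda/2$, respectively. Since $r^*\le c(T)=O(N\lambda)$, a ratio close enough to $1$ distinguishes them. \qed
\end{proof}

\section{\stack\ cannot be approximated within any constant}\label{sec:gen}

We now turn to arbitrary sets of blue edges. The idea is to multiply the optimum repeatedly by $\alpha(\Gamma)+|E(\Gamma)|$, up to a known factor and a small error. This follows the general pattern of self-improving reductions, as in \cite{KMR97}, and builds on the link with vertex covers found in \cite{Car11}. We place copies of the current instance at several cost scales, so that selling edges in one copy short-circuits a part of another. The difficulty is to make a copy lose revenue \emph{in proportion} to the part that is short-circuited.

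\subsection{Regular gadgets}

Let $F$ be an acyclic set of blue edges. By \cite[Lemma 2]{Car11}, the best pricing under which the follower buys exactly $F$ gives $e\in F$ the price
\[
\min_{H}\ \max_{e'\in E(H)\cap E(T)}c(e'),
\]
where $H$ ranges over the cycles of $T\cup F$ through $e$. This price exceeds $t$ if and only if $e$ is a bridge of the multigraph that $F$ forms on the $t$-clusters. We then say that $e$ \emph{earns at time $t$}. So the revenue is the integral over $t$ of the number of earning edges. This integral makes sense for every $F\subseteq B$. Its maximum is still $r^*$, as an edge on a blue cycle never earns and can be deleted. We will often use the fact that adding edges or identifying vertices can only stop an edge from earning.

A \emph{gadget} $A$ consists of two disjoint red trees $L$ and $R$, its \emph{sides}, with costs in $(0,1]$; a set $B(A)$ of blue edges between $L$ and $R$; and probability distributions $\mu_L$ and $\mu_R$ on the vertices of the two sides. Its \emph{value} $v(A)$ is the maximum over $F\subseteq B(A)$ of the amount earned during $[0,1)$. This is the optimum of the \stack\ instance obtained by joining the sides with a red edge of cost $1$. For a subset $S$ of one side, $v(A/S)$ is the same maximum after the vertices of $S$ are identified.

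For a red tree $X$, let $\sigma(X)\ge1$ be the maximum, over multisets $Z$ of its vertices, of
\[
\int_0^1\#\{\text{$t$-clusters of $X$ containing exactly one element of $Z$}\}\,dt .
\]
This parameter will bound our error terms, through the following observation.
\begin{itemize}
\item[$(\star)$] Suppose that, during a subinterval of $[0,1)$, some edges of $F$ each have one end at a fixed vertex of $X$, and that those ending in the same cluster of $X$ are parallel. Then they earn at most $\sigma(X)$ in that interval, since only an edge that is alone in its cluster can be a bridge.
\end{itemize}

\begin{definition}
A gadget $A$ of value $v$ is \emph{$(a,a',\epsilon)$-regular} if $\sigma(L),\sigma(R)\le\epsilon v$ and
\begin{align*}
v(A/S)&\le\big(a\,\mu_L(L\setminus S)+\epsilon\big)v &&\text{for all $S\subseteq L$,}\\
v(A/S)&\le\big(a'\mu_R(R\setminus S)+\epsilon\big)v &&\text{for all $S\subseteq R$.}
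\end{align*}
\end{definition}
Note that regularity implies $\epsilon v\ge1$.

\begin{lemma}\label{lm:base}
For every $\ell\ge2$ there is a $(6,6,2/\ell)$-regular gadget $A_0$ with $2^{\ell+1}$ vertices, $\ell$ distinct costs, and $\ell\le v(A_0)\le3\ell$.
\end{lemma}
\begin{proof}
Each side is a path through the words of $\{0,1\}^\ell$ in lexicographic order. Consecutive words whose longest common prefix has length $j$ are joined at cost $2^{-j}$. All pairs in $L\times R$ are blue, and both distributions are uniform. Each side has cost $\ell$, so $v(A_0)\le2\ell+1$. The $t$-clusters of a side have equal sizes, and their number $n_t$ satisfies $\int_0^1n_t\,dt=\ell+1$.

Join the left copy of each word to the right copy of the next word. Even after the two copies of each word are identified, $n_t-1$ of these edges earn at time $t$. So $v(A_0)\ge\ell$.

Suppose that an element of a multiset $Z$ is alone in its cluster exactly during $[0,2^{-j})$. Then it is the only element of $Z$ among the words sharing its first $j+1$ letters. These sets of words have measure $2^{-j-1}$, and they are disjoint for different elements. Hence $\sigma(L),\sigma(R)\le2$.

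Finally, let $S\subseteq L$; the other side is symmetric. Fix $F$ and $t$, and let $m\le n_t\mu_L(L\setminus S)$ be the number of left clusters that avoid $S$. After identifying $S$ there are at most $m+1$ left clusters. The bridges that are the only edge of $F$ at their right cluster earn at most $\sigma(R)\le2$ over all times. Every other bridge has a right end of degree at least $2$ in a spanning forest of the multigraph. Let this forest have $m'$ right clusters of degree at least $2$, with $e$ edges incident to them. Then $2m'\le e\le m+m'$, so $e\le2m$. Therefore $v(A_0/S)\le2+2(\ell+1)\mu_L(L\setminus S)$. \qed
\end{proof}

\subsection{Two operations on gadgets}

Let $x$ be a left vertex and $y$ a right vertex of a gadget. To \emph{attach a copy of $A$ at scale $\theta$ to $(x,y)$}, take a new copy of $A$, multiply its costs by $\theta$, and join its left side to $x$ and its right side to $y$ by red edges of cost $\theta$. Before time $\theta$ the copy is disconnected from the gadget it is attached to. From time $\theta$ on, each of its blue edges acts as an edge $xy$.

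If a red tree $X$ is obtained from $X_0$ by attaching trees $Y_i$ at scale $\theta$ in this way, then
\begin{equation}\label{eq:sigma}
\sigma(X)\le2\sigma(X_0)+\theta\sum\nolimits_i\sigma(Y_i).
\end{equation}
Indeed, the times before $\theta$ contribute at most $\sigma(X_0)+\theta\sum_i\sigma(Y_i)$. The later times contribute at most $\sigma(X_0)$, as one sees by moving each element of $Z$ in a tree $Y_i$ to its point of attachment. Also, $\sigma$ is subadditive when trees are joined by edges of cost $1$.

The first operation brings one regularity coefficient close to $1$ and does not harm the other.

\begin{lemma}\label{lm:tower}
Fix an integer $D\ge1$. From an $(a,a',\epsilon)$-regular gadget $A$ of value $v$ one can build a $(1+a/D,a',O(\epsilon))$-regular gadget whose value lies between $Dv$ and $(D+O(\epsilon))v$. The hidden constants depend only on $D$.
\end{lemma}
\begin{proof}
Let $H_1=A$. Given $H_i$, with sides $L,R$ and distributions $\mu_L,\mu_R$, build $H_{i+1}$ as follows. Add a copy $\bar L$ of the red tree $L$, and join it to $R$ by an edge of cost $1$. Choose $\theta$ so that $\theta|B(H_i)|\le1$ and all numbers $\mu_L(x)/\theta$ are integers. For each $x\in L$, attach $\mu_L(x)/\theta$ copies of $A$ at scale $\theta$ to $(x,\bar x)$. The new left distribution is the average of the left distributions of these $1/\theta$ copies. The new right distribution gives weight $i/(i+1)$ to $\mu_R$ and weight $1/(i+1)$ to the average of the right distributions of the copies.

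For a subset $S$ of a side, write $\pi(S)$ for the probability of its complement in that side. We show by induction on $i\le D$ that both sides of $H_i$ have $\sigma=O(\epsilon v)$, and that
\begin{align}
iv\le v(H_i)&\le iv+O(\epsilon v),\label{eq:t1}\\
v(H_i/S)&\le i\,a'v\,\pi(S)+O(\epsilon v)&&\text{for $S$ on the right,}\label{eq:t2}\\
v(H_i/S)&\le(a+i-1)v\,\pi(S)+O(\epsilon v)&&\text{for $S$ on the left.}\label{eq:t3}
\end{align}
Then $H_D$ is the required gadget. The case $i=1$ is the hypothesis, and the bound on $\sigma$ follows from (\ref{eq:sigma}).

For the lower bound in (\ref{eq:t1}), take optimal blue sets in $H_i$ and in all copies. The copies earn $v$ in total before time $\theta$. The edges of $H_i$ earn as much as they do in $H_i$ alone. This is clear before time $\theta$. For later times, identify each $\bar x$ with $x$: the clusters of $\bar L$ then coincide with those of $L$, and the edges of the copies become loops.

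For the upper bounds, fix $F$ and $S$. From time $\theta$ on, the edges of the copies act as edges $x\bar x$, so by $(\star)$ they earn at most $\sigma(L)=O(\epsilon v)$. Before time $\theta$, a copy $C$ earns at most $\theta v(A/(S\cap C))\le\theta v$. The edges of $H_i$ earn at most $v(H_i/(S\cap H_i))$. Adding these bounds gives (\ref{eq:t1}) and (\ref{eq:t2}) for $i+1$.

For (\ref{eq:t3}), let $S'$ be the set of vertices of $L$ that are in $S$ or carry a copy meeting $S$. Put $\pi'=\mu_L(L\setminus S')$. The copies attached to $L\setminus S'$ avoid $S$ and have total probability $\pi'$, so $\pi'\le\pi(S)$. From time $\theta$ on, all of $S'$ lies in one cluster. Hence the edges of $H_i$ earn at most
\[
\theta|B(H_i)|+v(H_i/S')\le(a+i-1)v\pi'+O(\epsilon v).
\]
Before time $\theta$, the copies attached to $L\setminus S'$ earn at most $v\pi'$. By the regularity of $A$, the other copies earn at most $av(\pi(S)-\pi')+\epsilon v$. The total is at most $(a+i)v\,\pi(S)+O(\epsilon v)$. \qed
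\end{proof}

The second operation encodes a 3-regular graph $\Gamma$ with $N$ vertices. Let $E=E(\Gamma)$ and $\nu=\alpha(\Gamma)+|E|$, so that $\nu\ge3N/2$.

\begin{lemma}\label{lm:graph}
Let $0<\delta\le1$. From $\Gamma$ and a $(1+\delta,1+\delta,\epsilon)$-regular gadget $A$ of value $v$ one can build a $(6,6,O(\epsilon))$-regular gadget $A'$ with $\nu v\le v(A')\le(1+\delta+O(\epsilon))\nu v$. The hidden constants are absolute.
\end{lemma}
\begin{proof}
Let $L,R,\mu_L,\mu_R$ belong to $A$. Choose $\theta$ so that $\theta|B(A)|\le1$ and all numbers $\mu_L(x)/\theta$ and $\mu_R(y)\mu_R(y')/\theta$ are integers. Orient the edges of $\Gamma$ arbitrarily. We use three kinds of copies of $A$.
\begin{description}
\item[Top copies.] Take a copy $A_u$, at scale $1$, for each vertex $u$ of $\Gamma$. Join their left sides and a new vertex $g$ into a tree by edges of cost $1$. Join their right sides into a tree by edges of cost $1$ as well.
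\item[Middle copies.] For each edge $(u,u')$, each right vertex $y$ of $A_u$ and each right vertex $y'$ of $A_{u'}$, attach $\mu_R(y)\mu_R(y')/\theta$ copies at scale $\theta$ to $(g,y)$. We call $(y,y')$ the \emph{anchors} of these copies.
\item[Bottom copies.] For each middle copy $C$ with anchors $(y,y')$ and each left vertex $x$ of $C$, attach $\mu_L(x)/\theta$ copies at scale $\theta^2$ to $(x,y')$.
\end{description}
There are $1/\theta$ middle copies per edge and $1/\theta$ bottom copies per middle copy. So the scales of all copies add up to $N+2|E|=4N$. The distributions of $A'$ are the mixtures of those of the copies, with weights proportional to the scales.

For the lower bound, let $I$ be a maximum independent set. Take an optimal blue set in $A_u$ for each $u\in I$. For an edge $(u,u')$, take optimal blue sets in all its middle copies if $u\notin I$, and in all its bottom copies otherwise, in which case $u'\notin I$. Take no other blue edges. Before the time equal to its scale, a used copy has only pendant red trees connected to it. So it earns at least its scale times $v$, and $v(A')\ge(|I|+|E|)v=\nu v$.

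Now fix any $F$. The \emph{own revenue} of a copy at scale $s$ is what its edges earn during $[0,s)$. All other revenue is small. During $[\theta^2,\theta)$, the edges of the bottom copies of a middle copy $C$ act as edges from the left side of $C$ to a single vertex. By $(\star)$ they earn at most $\theta\sigma(L)$. During $[\theta,1)$, all middle and bottom edges act as edges from $g$ to the right sides of the top copies. By $(\star)$ they earn at most $N\sigma(R)$. Altogether this is $O(N\epsilon v)$, and it remains so after any identification of vertices.

Regularity follows. If a subset $S$ of a side is identified, a copy $C$ at scale $s$ has own revenue at most $s\,v(A/(S\cap C))$. Summing over the copies gives
\[
v(A'/S)\le4N(1+\delta)v\,\pi(S)+O(N\epsilon v)\le\big(6\pi(S)+O(\epsilon)\big)v(A'),
\]
where $\pi(S)$ is again the probability of the complement of $S$. Two applications of (\ref{eq:sigma}) show that both sides have $\sigma=O(N\epsilon v)=O(\epsilon)v(A')$.

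It remains to bound $v(A')$ from above. Call a copy \emph{active} if it contains an edge of $F$. Let $S_u$ be the set of right vertices of $A_u$ to which an active copy is attached, and let $z_u=\mu_R(R\setminus S_u)$. From time $\theta$ on, every vertex of $S_u$ is connected to $g$ without using edges of $A_u$. So the own revenue of $A_u$ is at most
\[
\theta|B(A)|+v(A/S_u)\le\big((1+\delta)z_u+2\epsilon\big)v .
\]
Consider a middle copy $C$ of the edge $(u,u')$, with anchors $(y,y')$. If $y\notin S_u$ and $y'\notin S_{u'}$, then $C$ and all its bottom copies are inactive. This happens for a fraction $z_uz_{u'}$ of the middle copies of the edge. Otherwise, let $S_C$ be the set of left vertices of $C$ that carry an active bottom copy. From time $\theta^2$ on, they are all connected to $y'$ without using edges of $C$. So the own revenues of $C$ and of its bottom copies add up to at most
\[
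\theta^2|B(A)|+\theta\big((1+\delta)(1-\mu_L(S_C))+\epsilon\big)v+\theta\mu_L(S_C)v\le\theta(1+\delta+2\epsilon)v .
\]
Hence $F$ earns at most
\[
(1+\delta)v\Big[\sum_uz_u+\sum_{(u,u')\in E}(1-z_uz_{u'})\Big]+O(N\epsilon v).
\]
The expression in brackets is multilinear, so its maximum on $[0,1]^N$ is attained at the indicator vector of a vertex set $W$. There it equals $|E|+|W|-e(W)$, where $e(W)$ counts the edges inside $W$. Deleting one end of each such edge shows that $|W|-e(W)\le\alpha(\Gamma)$. So the expression is at most $\nu$. \qed
\end{proof}

\subsection{Amplifying the gap}

\begin{theorem}\label{thm:gen}
There is a constant $\zeta>0$ such that:
\begin{itemize}
\item[(i)] for every sufficiently large constant $k$, it is \np-hard to approximate \stack\ within $k^\zeta$ on instances with at most $k$ distinct red costs;
\item[(ii)] \stack\ has no polynomial-time $(\log n)^\zeta$-approximation algorithm, unless $\np\subseteq{\sf DTIME}(n^{O(\log n)})$.
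\end{itemize}
In particular, \stack\ has no constant-factor approximation unless $\p=\np$.
\end{theorem}
\begin{proof}
Fix $\delta>0$ with $(1+\delta)^3\le1+2\xi/5$, and let $D=\lceil6/\delta\rceil$. A \emph{round} starts from a $(6,6,\epsilon)$-regular gadget of value $v$, with $\epsilon\le1$. It applies Lemma~\ref{lm:tower}, exchanges the two sides, and applies Lemma~\ref{lm:tower} again. This gives a $(1+\delta,1+\delta,O(\epsilon))$-regular gadget, to which the round applies Lemma~\ref{lm:graph}. For some constant $C_1\ge2$, the result is $(6,6,C_1\epsilon)$-regular, and its value lies between $D^2\nu v$ and $(1+\delta)(1+C_1\epsilon)D^2\nu v$.

Perform $K$ rounds, starting from the gadget of Lemma~\ref{lm:base} with $\ell=\lceil2C_1^K/\delta\rceil$. Then $C_1\epsilon\le\delta$ in every round, and the final gadget $A_K$ satisfies
\[
\ell\,(D^2\nu)^K\le v(A_K)\le3\ell\,\big((1+\delta)^2D^2\nu\big)^K .
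\]
In the two cases of Theorem~\ref{thm:gap} we have $\nu\ge\kappa+3N/2+\xi N$ and $\nu\le\kappa+3N/2$, respectively. The ratio of these bounds is at least $1+2\xi/5\ge(1+\delta)^3$. So any approximation ratio below $(1+\delta)^K/3$ on $A_K$ distinguishes the two cases.

To bound the size, maintain an integer $s$ that is at least the number of vertices and is a common denominator of all costs and probabilities constructed so far. Initially $s=2^{\ell+1}$. In both lemmas we may take $\theta=1/s^2$. So a round replaces $s$ by a number at most $(Ns)^{O(1)}$, and takes time polynomial in that number. All copies attached in one step have the same scale, so a round multiplies the number of distinct costs by at most a constant. Hence there is a constant $C_2>1$ such that, for $K\ge1$, the gadget $A_K$ has at most $C_2^K$ distinct costs and $n\le N^{C_2^K}$ vertices, and is built in time $N^{O(C_2^K)}$.

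For (i), take $K=\lfloor\log k/\log C_2\rfloor$. The reduction is polynomial, and the gap is $k^{\Omega(1)}$. For (ii), take $K=\lfloor\log\log N/\log C_2\rfloor$. Then the reduction takes time $N^{O(\log N)}$, we have $\log n\le(\log N)^2$, and the gap is $(\log N)^{\Omega(1)}$. \qed
\end{proof}

Finally, the ratio $2h+\epsilon$ of \cite{BGLP} cannot be replaced by a subpolynomial function of the radius.

\begin{corollary}
For every sufficiently large constant $h$, \stack, and hence \stack$(\gamma,\Delta)$, is \np-hard to approximate within $h^\zeta$ on red trees of radius at most $h$.
\end{corollary}
\begin{proof}
Take the instances of Theorem~\ref{thm:gen}(i) with $k=h$. The optimum depends on the red tree only through its clusters, so we may rebuild the tree. Every single vertex represents itself. When some clusters merge at time $t$, let one of their representatives represent the union, and join the other representatives to it at cost $t$. Always prefer the vertex $g$ of the last round. It has no blue edges, so no red edge becomes parallel to a blue one. The clusters are unchanged. Costs strictly increase along every path towards $g$, so the radius is at most $h$. \qed
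\end{proof}

\section{Open problems}\label{sec:open}

Unless $\p=\np$, the complete case has a constant-factor approximation but no \ptas, and the general case has no constant-factor approximation. The exact thresholds remain unknown. (i) Where, between $1+\epsilon_0$ and $5/4$, does the threshold of \stack$(0,0)$ lie? The tight example of Section~\ref{sec:alg} suggests pairing distant cherries by a minimum-weight matching. (ii) Theorem~\ref{thm:apx} uses logarithmically many cost scales. Is \stack$(0,0)$ solvable in polynomial time for each fixed number of red costs? (iii) Our exponent $\zeta$ is small. Is \stack\ hard to approximate within $(\log n)^{1-\epsilon}$ for every $\epsilon>0$, or can the single-price algorithm be beaten by a power of $\log n$?

\end{document}
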